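\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{open}{Open Problem}
\def\RP{\mathbb{RP}}
\def\Z{\mathbb{Z}}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Coloring Cubical Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We use flips to make any graph an induced subgraph of a cubical mesh of
$d$-dimensional projective space, for every $d\ge 3$. This answers a question
of Hachimori, Nakamoto, and Ozeki in all of these dimensions. We also determine
which chromatic numbers occur for the cubical meshes of each closed manifold of
dimension three or more.

\medskip
{\bf Keywords:} cubical complexes, flips, chromatic number, projective
quadrangulations, edge-width.
\end{abstract}

\section{Introduction}

How many colors can be needed for the vertices of a cubical mesh? We answer
this question with the flips of Bern, Eppstein, and Erickson~\cite{BEE}, which
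exchange one part of the boundary of a $(d+1)$-cube for the complementary part.
Those authors also view a sequence of flips as a mesh of one higher dimension,
and that view drives our construction. We first build a higher-dimensional
complex containing an edge that we want, and then flip across it. The same
moves are studied by Funar~\cite{Fun}, and Joswig and Ziegler~\cite{JZ} use one
of them to increase the face numbers of a cubical sphere.

For surfaces the answer is small. Youngs~\cite{You} proved that a
quadrangulation of the projective plane is either bipartite or $4$-chromatic.
On any fixed surface, quadrangulations without short noncontractible cycles are
$4$-colorable~\cite{AHNNO,MS}, and $3$-colorable if the surface is
orientable~\cite{Hut}. Youngs' theorem has been carried to $\RP^d$ in two ways.
Kaiser and Stehl\'{\i}k~\cite{KS} defined quadrangulations by means of
triangulations, and showed that the nonbipartite ones need at least $d+2$
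colors. Hachimori, Nakamoto, and Ozeki~\cite{HNO} introduced a different class,
the {\em normal quadrangulations}, which includes the graphs of all cubical
meshes. They showed that the nonbipartite ones are $4$-chromatic under a
geometric condition involving zonotopal tilings, and asked whether the
condition can be dropped. The closest work to ours is that of Kaiser, Lo,
Nakamoto, Nozaki, and Ota~\cite{KLNNO}. They proved that normal
quadrangulations of $\RP^3$ have unbounded chromatic number, and that those of
$\RP^d$ are never $3$-chromatic. To our knowledge the question has remained
open for $d\ge4$.

We show that the answer is negative for every $d\ge3$. The chromatic numbers of
cubical meshes of $\RP^d$ are exactly $2,4,5,6,\dots$, and the value $k$ is
attained with $O(k^2)$ vertices (Theorem~\ref{thm:rp}). We then find the
corresponding set for every closed manifold of dimension at least three; it
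depends only on first cohomology (Theorem~\ref{thm:all}). Finally, unlike the
case of surfaces, excluding short noncontractible cycles gives no bound on the
number of colors (Theorem~\ref{thm:width}). All of our meshes are topological,
and we make no claims about realizing them with flat faces.

\section{Definitions}

Throughout, $d\ge3$ and $M$ is a closed connected piecewise linear (PL)
$d$-manifold. Constants in $O$-notation may depend on~$d$.

A {\em complex of cubes} is a finite regular cell complex whose closed cells,
called {\em faces}, are combinatorially cubes. It is a {\em cubical complex} if
any two faces that meet do so in a single common face. A {\em mesh} of $M$ is a
cubical complex PL homeomorphic to $M$. We write $\chi(K)$ for the chromatic
number of the graph of vertices and edges of~$K$.

Two vertices are {\em cofacial} if some face contains both; in particular, a
vertex is cofacial with itself. A {\em diagonal} of a face is a pair of
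vertices that are opposite in that face. The endpoints of an edge count as its
diagonal. Avvakumov and Hubard~\cite{AH} bound the size of a cubical complex by
counting diagonals. We use diagonals to recognize one.

\begin{lemma}\label{lem:diag}
A complex of cubes is a cubical complex if and only if no two distinct faces
have a diagonal in common.
\end{lemma}

\begin{proof}
In a cubical complex, a face is the smallest face containing any one of its
diagonals, so the diagonal determines it.

Conversely, suppose that diagonals determine faces, and let $W\neq\emptyset$ be
the set of vertices shared by faces $\sigma$ and $\tau$. Any $v,w\in W$ form a
diagonal of a face of $\sigma$ and of a face of $\tau$. These two faces must be
equal, so all their vertices lie in $W$. Thus $W$ is a convex set of vertices
of the cube $\sigma$, and so is the vertex set of a face $\phi$ of $\sigma$.
Taking $v$ and $w$ opposite in $\phi$ shows that $\phi$ is also a face of
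$\tau$. Every common face of $\sigma$ and $\tau$ has its vertices in $W$, hence
$\sigma\cap\tau=\phi$.
\end{proof}

Any triangulation has a {\em standard cubical subdivision}, with one vertex for
each nonempty simplex and one face for each interval in the poset of nonempty
simplices. Its graph is bipartite, by the parity of the dimensions of the
simplices. So every $M$ has a mesh with $\chi=2$. There are two familiar
obstructions to other values; for projective spaces the second is the result
of~\cite{KLNNO} mentioned above.

\begin{lemma}\label{lem:obs}
If a mesh of $M$ is not bipartite, then $H^1(M;\Z_2)\ne0$. If it has chromatic
number three, then $H^1(M;\Z)\ne0$.
\end{lemma}

\begin{proof}
Giving every edge the value $1$ defines a cocycle mod~$2$, which is nonzero on
any odd cycle. Given a coloring by $\Z_3$, give each directed edge the value
$\pm1$ congruent to the change in color along it. The sum around a square is
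divisible by both $2$ and $3$, and has absolute value at most $4$, so it is
zero. This integer cocycle has an odd sum around any odd cycle.
\end{proof}

\section{Flipping}

Split the facets of a $(d+1)$-cube into two sets, each forming a $d$-ball. A
{\em flip} replaces a copy of one ball in a mesh by the other. Following
\cite{BEE}, a set of facets has type $(X,Y)$ if it omits $X$ pairs of opposite
facets and contains $Y$ such pairs. A flip preserves the PL type of the
underlying space, but we must check separately that the result is a cubical
complex.

We need only three types of flip. Let $F$ be the $(d-1)$-cube. A {\em column}
of {\em length} $L$ is a subcomplex isomorphic to the product of $F$ with a
path $p_0p_1\dots p_L$. Its {\em layers} are the faces $F\times p_t$. Its {\em
tracks} are the paths $v\times p_0\dots p_L$, for the vertices $v$ of $F$.

If $L\le3$, complete the path to the boundary of a square $\Sigma$, using $3-L$
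new vertices. The column is then part of the boundary of the $(d+1)$-cube
$F\times\Sigma$. The complementary part consists of a column of length $4-L$,
over the other sides of $\Sigma$, together with $\partial F\times\Sigma$. We
call this exchange a {\em column flip}. For $L=1,2,3$ the part removed has type
$(d,0)$, $(d-1,0)$, and $(d-1,1)$ respectively.

\begin{lemma}\label{lem:step}
If a column flip takes a mesh $K$ to a mesh $K'$, then every vertex and edge of
$K$ survives in $K'$, and $\chi(K)\le\chi(K')\le\chi(K)+1$.
\end{lemma}

\begin{proof}
The faces removed are the $d$-cubes of the column and its interior layers.
These have dimension at least $d-1\ge2$.

Now take a coloring of $K$. If $L\le2$, then each new vertex $q$ of $\Sigma$ is
opposite to an old vertex $p$. Giving $(v,q)$ the color of $(v,p)$ colors $K'$
with no additional colors.

If $L=3$, there are no new vertices, and the new edges all lie in the cube
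$F\times p_0p_3$. Take one side of the bipartition of this cube. Any two of its
vertices form a diagonal of a face of dimension at least two, so by
Lemma~\ref{lem:diag} they are not adjacent in $K'$. Give all of them one new
color. Each new edge has exactly one endpoint among them, so the coloring is
proper.
\end{proof}

\section{Shortcuts}

Column flips can join the two ends of any odd column. The obvious method,
repeatedly replacing three cubes by one, may duplicate a diagonal that is
already in use elsewhere. We avoid this by first moving the column onto new
vertices.

\begin{lemma}\label{lem:short}
Let a mesh $K$ contain a column $F\times p_0\dots p_L$ of odd length $L\ge3$.
Suppose that no vertex of the first layer is cofacial with a vertex of the
last. Then there is a sequence of column flips, each producing a mesh, that
replaces the column by a ball with the same boundary, such that:
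\begin{enumerate}
\item[(a)] the ball contains a cube $F\times p_0p_L$, having the first and last
layers as opposite facets;
\item[(b)] two vertices of $K$ become cofacial only if one is in the first
layer and the other is in the last, and they become adjacent only if they are
the ends of a track;
\item[(c)] the number of new vertices is $2^{d-1}(L+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take new points $q_0,\dots,q_L$, and let $\Pi$ be the disk formed by the
following squares:
\[
\begin{array}{ll}
p_{t-1}\,p_t\,q_t\,q_{t-1} & \quad\text{for } t=1,2,\dots,L,\\
q_0\,q_{t-2}\,q_{t-1}\,q_t & \quad\text{for } t=3,5,\dots,L,\\
p_0\,q_0\,q_L\,p_L. &
\end{array}
\]
The graph of $\Pi$ is simple and bipartite, so no edge is a diagonal of a
square. The diagonals of the squares are $p_{t-1}q_t$ and $p_tq_{t-1}$ in the
first row, $q_0q_{t-1}$ and $q_{t-2}q_t$ in the second, and $p_0q_L$ and
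$q_0p_L$ in the third. These are all different, because $L\ge3$. Thus $\Pi$ is
a cubical complex, and so is $F\times\Pi$.

Glue $F\times\Pi$ to $K$ along the column, and call the resulting
$(d+1)$-dimensional complex $Z$. We claim that $Z$ is a cubical complex. By
Lemma~\ref{lem:diag} it suffices to show that a face $\phi\times\psi$ outside
$K$ cannot share a diagonal with a face of $K$. Such a diagonal would project
to a diagonal of $\psi$ with both ends among the $p_t$. Since $\psi$ is not
part of the path $p_0\dots p_L$, it would have to be the edge $p_0p_L$. But
then a vertex of the first layer would be cofacial in $K$ with a vertex of the
last.

Now sweep the path $p_0\dots p_L$ across the squares of $\Pi$ in the order
listed. The first square meets the current path in one edge, and each remaining
square of the first row meets it in two. At that point the path is
$p_0q_0q_1\dots q_Lp_L$. Each later square meets the current path in three
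edges, and the sweep ends at the edge $p_0p_L$. Multiplying by $F$ turns each
step into a column flip. Every complex along the way is a subcomplex of $Z$,
and is therefore a mesh.

Statements (a) and (c) are immediate. Statement (b) holds because two of the
points $p_t$ are cofacial in $\Pi$ only if they are consecutive or are $p_0$
and $p_L$.
\end{proof}

To add many edges we need many columns, which may touch each other along their
boundaries. Let $H$ be a graph whose vertices $u_1,\dots,u_k$ are vertices of a
mesh $K$. Suppose we have a family of columns in $K$, each with one chosen
track, such that no two share a $d$-cube. Let $U_i$ consist of $u_i$ and the
vertices of all layers of these columns that contain $u_i$. We call the family
a {\em book} for $H$ if the following conditions hold.
\begin{enumerate}
\item[(B1)] Each edge of $H$ is assigned to a column whose chosen track begins
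at one end of the edge, and reaches the other end after an odd number of steps,
at least three.
\item[(B2)] For $i\ne j$, no vertex of $U_i$ is cofacial with a vertex of
$U_j$.
\end{enumerate}
A book for $H$ is also a book for each spanning subgraph of $H$.

\begin{theorem}\label{thm:book}
Suppose a mesh $K$ has a book for $H$, of total length $\ell$. Then column
flips take $K$ to a mesh in which $u_1,\dots,u_k$ induce exactly the graph $H$,
adding at most $2^d\ell$ vertices. Every integer $c$ with
$\chi(K)\le c\le\chi(H)$ is the chromatic number of some mesh in the sequence.
\end{theorem}

\begin{proof}
We treat the columns one at a time. Suppose the edges assigned to a column join
the start of its track to the vertices at positions $t_1<t_2<\dots<t_r$. Apply
Lemma~\ref{lem:short} to the part of the column between layers $0$ and $t_1$.
The resulting cube from layer $0$ to layer $t_1$, followed by the original
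cubes from layer $t_1$ to layer $t_2$, is a column of odd length
$1+t_2-t_1\ge3$. Apply the lemma to it, and continue in the same way. The other
columns are not disturbed, as they share no $d$-cube with this one.

We must check the hypothesis of the lemma at each step. By (B2) the sets $U_i$
are disjoint. The step for an edge $u_iu_j$ has one end layer in $U_i$ and the
other in $U_j$. By Lemma~\ref{lem:short}(b), it does not make $U_{i'}$ and
$U_{j'}$ contain cofacial vertices for any other pair $\{i',j'\}$. So (B2)
remains true for each pair until its own edge is added, which is the hypothesis
we need.

Initially no two of the $u_i$ are adjacent, and each step adds exactly one edge
among them. Hence they end by inducing $H$. In a column of length $L$ we have
$2r<L$, and the steps add at most $2^{d-1}(L+2r)\le2^dL$ vertices. The final
mesh has chromatic number at least $\chi(H)$, so the last claim follows from
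Lemma~\ref{lem:step}.
\end{proof}

\section{Projective Space}

In projective space we can find a book by running columns side by side around a
single odd cycle.

\begin{lemma}\label{lem:rp}
For every $k\ge2$ there is a $4$-colorable mesh of $\RP^d$, with $O(k^2)$
vertices, that has a book of total length $O(k^2)$ for the complete graph on
$k$ vertices.
\end{lemma}

\begin{proof}
Let $N=2k+1$. Let $C$ be the rectangle $[0,1]\times[0,N-1]$, divided into unit
squares. All of its vertices lie on its boundary cycle $a_0a_1\dots a_{2N-1}$,
and its central symmetry takes $a_t$ to $a_{t+N}$, with indices modulo $2N$.

Divide a regular $4N$-gon into $2N$ quadrilaterals $D_1,\dots,D_{2N}$, by
joining its center to alternate vertices. Surround it with a ring of $4N$
trapezoids to form a larger regular polygon $D$. Let $J$ be the interval
$[-2,2]$ divided into unit edges, and put $\Phi=D\times J^{d-3}$. The center
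$0$ of $\Phi$ is a vertex. A vertex $y$ on $\partial\Phi$ has its
$D$-coordinate on $\partial D$ or has some $J$-coordinate equal to $\pm2$.
Looking at that coordinate, we see:
\[
\text{if $y\in\partial\Phi$, no vertex of $\Phi$ is cofacial with both $y$ and
$-y$.}\tag{$*$}
\]

Translate $C$ so that it too is centered at the origin, and let
\[
S=\partial(C\times\Phi)=(\partial C\times\Phi)\cup(C\times\partial\Phi).
\]
This is a centrally symmetric mesh of the boundary of a convex
$(d+1)$-polytope, with $O(k^2)$ vertices. Its quotient $K$ by the antipodal map
is PL homeomorphic to $\RP^d$.

We claim that no vertex of $S$ is cofacial with both a vertex $w$ and its
antipode $-w$. Suppose two faces witness the contrary. If either lies in
$C\times\partial\Phi$, we contradict $(*)$. Otherwise both lie in
$\partial C\times\Phi$, and some $a_t$ and $a_{t+N}$ are at distance at most
two along $\partial C$, contradicting $N\ge5$. It follows that each face of $S$
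embeds in $K$. Moreover, two faces of $K$ with a common diagonal lift to faces
of $S$ with a common diagonal, and so are equal. By Lemma~\ref{lem:diag}, $K$
is a mesh.

Next we color $K$. Each of its vertices has exactly one representative lying
over a fixed long side of $C$. Each vertex of $S$ is on at most one edge
parallel to the short sides of $C$, so the images of these edges form a
matching. The other edges of $K$ form a subgraph of the graph of
$[0,N-1]\times\Phi$, which is bipartite. A bipartite graph together with a
matching is $4$-colorable: use one bit for the side of the bipartition, and
another to distinguish the ends of each matching edge.

It remains to describe the book. For $1\le j\le k$, let $u_j$ be the common
image of $(a_{2j},0)$ and $(a_{2j+N},0)$. Let $F_i=D_i\times[0,1]^{d-3}$. This
cube of $\Phi$ contains $0$ and is disjoint from $\partial\Phi$. For
$2\le i\le k$, take as the $i$th column the image of
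\[
(a_{2i}\,a_{2i+1}\dots a_{2i+N-2})\times F_i,
\]
with the track that lies over $0$. Give each vertex $(a_t,y)$ the label
$t\bmod N$; this label is well defined in $K$. The layers of a column have
different labels, so the column is embedded. Different columns share no
$d$-cube, because $F_i\ne\pm F_j$ for distinct $i,j\le k$.

The $i$th track begins at $u_i$. For $j<i$ it reaches $u_j$ after $N-2(i-j)$
steps, an odd number between $3$ and $N-2$. This proves (B1). A face containing
a vertex of any column lies in the image of $\partial C\times\Phi$, so the
labels of its vertices differ by at most one modulo $N$. All vertices of $U_j$
have label $2j$, and $2\le|2i-2j|\le N-3$ for $i\ne j$. This proves (B2).
\end{proof}

\begin{theorem}\label{thm:rp}
Let $d\ge3$. Every graph on $k$ vertices is an induced subgraph of a mesh of
$\RP^d$ with $O(k^2)$ vertices. The chromatic numbers of the meshes of $\RP^d$
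are exactly $2$ and the integers $k\ge4$, and each such $k$ is attained by a
mesh with $O(k^2)$ vertices.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:book} to the mesh of Lemma~\ref{lem:rp}. This gives the
first statement, and taking $H$ complete gives a mesh of chromatic number
exactly $k$ for each $k\ge4$. The value $2$ comes from any standard cubical
subdivision. The value $3$ is excluded by Lemma~\ref{lem:obs}, since
$H^1(\RP^d;\Z)=0$.
\end{proof}

The theorem gives $n$-vertex meshes with chromatic number $\Omega(\sqrt n\,)$.
Our method cannot do better as it stands, because it spends new vertices on
every edge that it adds.

\begin{open}
What is the largest chromatic number of an $n$-vertex mesh of $\RP^d$?
\end{open}

\section{Other Manifolds}

A general manifold has no product structure from which to read off columns, so
we create them. Let $B$ be a subcomplex of a mesh $K$ that is a PL $d$-ball. To
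{\em pillow} $B$ is to replace $K$ by the subcomplex
\[
\bigl((K\setminus\mathop{\rm int}B)\times\{0\}\bigr)\;\cup\;
\bigl(\partial B\times[0,1]\bigr)\;\cup\;\bigl(B\times\{1\}\bigr)
\]
of $K\times[0,1]$. We identify $K\setminus\mathop{\rm int}B$ with its copy at
level $0$. This operation is well known in meshing~\cite{MT}, and is a case of
the fissuring of Babson, Billera, and Chan~\cite{BBC}.

Pillowing inserts a collar along $\partial B$, so it produces a mesh of the
same manifold. It does not increase the chromatic number: if $c$ colors $K$
with residues modulo $\chi(K)$, then $c(v)+t$ colors the vertices $(v,t)$. The
projection back to $K$ is a homotopy equivalence, and takes cofacial vertices
to cofacial vertices.

Below we use standard facts about collars, regular neighborhoods, and general
position~\cite{RS}.

\begin{lemma}\label{lem:gen}
Suppose $H^1(M;\Z_2)\ne0$, and let $H$ be any graph. Then $M$ has a
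$4$-colorable mesh with a book for $H$. If $H^1(M;\Z)\ne0$, the mesh can be
made $3$-colorable.
\end{lemma}

\begin{proof}
A nonzero class in $H^1(M;\Z_2)$ is dual to a closed locally flat PL
hypersurface, some component of which does not separate $M$. If
$H^1(M;\Z)\ne0$, we obtain a two-sided nonseparating hypersurface in the same
way, from the preimage of a generic point under an essential map to the circle.
Removing a regular neighborhood $\nu$ of the hypersurface leaves a connected
manifold $M_0$. There is a free involution $\iota$ of $\partial M_0$ such that
\[
\nu=\bigl(\partial M_0\times[0,3]\bigr)\big/\bigl((x,t)\sim(\iota x,3-t)\bigr).
\]
Thus $\nu$ is a bundle of intervals, each joining a point $x$ to $\iota x$.

Place the vertices $u_1,\dots,u_k$ of $H$ in the interior of $M_0$. Let
$\Delta$ be a $(d-1)$-simplex with a distinguished vertex $z$. For each edge
$e=u_iu_j$ of $H$, choose a PL embedded prism $B_e\cong\Delta\times[0,1]$ in
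$M$ with these properties:
\begin{itemize}
\item the arc $z\times[0,1]$ runs from $u_i$ to $u_j$, and $B_e$ contains no
other vertex of $H$;
\item $B_e$ meets $\nu$ in one subprism $\Delta\times[a,b]$, whose segments
$x\times[a,b]$ are whole fibers of $\nu$;
\item different prisms meet only at common endpoints of their edges.
\end{itemize}
To find these, start with disjoint short prisms crossing $\nu$, and short
prisms at each $u_i$ that meet only in that point. Then join their free ends by
thin tubes in $M_0$. The tubes can be kept disjoint because $d\ge3$.
Orientations cause no difficulty, since $\Delta$ has a reflection fixing $z$.
Fix faces $z=\Delta_0\subset\Delta_1\subset\dots\subset\Delta_{d-1}=\Delta$,
and let $B_{e,m}=\Delta_m\times[0,1]$. Each $B_{e,m}$ is a ball, and
$B_{e,m-1}\subset\partial B_{e,m}$.

Triangulate $M_0$ so that $\iota$ is simplicial, each $u_i$ is a vertex, and
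each $B_{e,m}\cap M_0$ is a subcomplex. Take the standard cubical subdivision.
We may assume that the triangulation is so fine that no boundary vertex is
cofacial with both a vertex $w$ and its image $\iota w$. Divide $\nu$ into
products of faces of $\partial M_0$ with unit subintervals of $[0,3]$. As in
the proof of Lemma~\ref{lem:rp}, the fineness condition ensures that faces
embed and that diagonals determine faces. We obtain a mesh $K_0$ of $M$, in
which every $B_{e,m}$ is a subcomplex.

The edges over the middle interval $[1,2]$ form a matching. The other edges
belong to $M_0$ with one collar attached, which is bipartite. So $K_0$ is
$4$-colorable. In the two-sided case, $\nu$ is the product of the hypersurface
with $[0,3]$. Color each vertex of $M_0$ by the parity $c\in\{0,1\}$ of the
dimension of its simplex, and color the vertex $(v,t)$ of $\nu$ by
$c(v)+t\bmod 3$. This is consistent at $t=3$, since $\iota$ preserves
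dimensions, so $K_0$ is $3$-colorable.

The arc $B_{e,0}$ has an even number of edges in $M_0$ and three in $\nu$, so
its length is odd and at least three. No two of the $u_i$ are cofacial, because
a face of a standard cubical subdivision contains at most one vertex of the
triangulation.

Now we thicken each arc into a column. Pillow $B_e=B_{e,d-1}$. The collar
contains the $d$-ball $B_{e,d-2}\times[0,1]$. Pillow this ball; the new collar
contains $B_{e,d-3}\times[0,1]^2$. After $d-1$ such steps we have the column
$B_{e,0}\times[0,1]^{d-1}$, with the original arc as one of its tracks. The
balls used for $e$ share no $d$-cube with the other prisms or columns, which
therefore survive at level $0$.

Doing this for every $e$ gives a family of columns satisfying (B1). The
projection to $K_0$ takes all of $U_i$ to $u_i$, which proves (B2). Pillowing
has not increased the chromatic number.
\end{proof}

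\begin{theorem}\label{thm:all}
Let $M$ be a closed connected PL manifold of dimension at least three. The set
of chromatic numbers of the meshes of $M$ is
\[
\begin{array}{ll}
\{2\} & \quad\text{if } H^1(M;\Z_2)=0,\\[2pt]
\{2,4,5,6,\dots\} & \quad\text{if } H^1(M;\Z_2)\ne0\text{ and }H^1(M;\Z)=0,\\[2pt]
\{2,3,4,5,\dots\} & \quad\text{if } H^1(M;\Z)\ne0.
\end{array}
\]
In the last two cases, every graph is an induced subgraph of some mesh of $M$.
\end{theorem}

\begin{proof}
The value $2$ always occurs, and Lemma~\ref{lem:obs} excludes the values not
listed. The remaining claims follow by applying Theorem~\ref{thm:book} to the
meshes of Lemma~\ref{lem:gen}, with $H$ complete for the chromatic numbers and
arbitrary for the last statement.
\end{proof}

\section{Edge-width}

The {\em edge-width} of a mesh is the length of its shortest noncontractible
cycle. A mesh containing a triangle has edge-width three, since contractible
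cycles are even. One might therefore hope that large edge-width restores a
bound on the chromatic number, as it does for surfaces. It does not.

\begin{theorem}\label{thm:width}
Suppose $d\ge3$ and $H^1(M;\Z_2)\ne0$. For all $g$ and $k$, there is a mesh of
$M$ with edge-width at least $g$ and chromatic number at least $k$.
\end{theorem}

\begin{proof}
By a theorem of Erd\H{o}s~\cite{Erd}, there is a graph $H$ with girth at least
$g$ and chromatic number at least $k$. Construct the prisms $B_e$ and the mesh
$K_0$ as in Lemma~\ref{lem:gen}, and give $M$ the metric in which the faces of
$K_0$ are unit cubes.

If a set of edges forms a forest in $H$, each component of the union of their
prisms is a contractible polyhedron. There are finitely many forests, so we can
choose $\varepsilon>0$ such that every loop within distance $\varepsilon$ of
one such union is contractible in $M$. We may also assume that all loops of
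length less than $\varepsilon$ are contractible.

Choose an odd integer $s>g/\varepsilon$, and divide each $d$-cube of $K_0$ into
$s^d$ equal cubes. The balls $B_{e,m}$ remain subcomplexes, the arcs $B_{e,0}$
still have odd length, and the $u_i$ are still not cofacial. So the pillowing
steps of Lemma~\ref{lem:gen} again produce a mesh $K_1$ with a book for $H$.
Theorem~\ref{thm:book} turns it into a mesh $K_2$ with $\chi(K_2)\ge k$.

The mesh $K_2$ differs from $K_1$ only in that each column has been replaced by
a ball with the same boundary. Take a homeomorphism from $K_2$ to $K_1$ that is
the identity outside these balls, and follow it by the projections that undo
the pillowing. The result is a homotopy equivalence $f$ from $K_2$ to $M$. It
takes each edge of $K_2$ either into a single prism, or onto a vertex or an
edge of length $1/s$.

Consider a cycle of $K_2$ with fewer than $g$ edges. Its image under $f$
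consists of paths in fewer than $g$ prisms, together with short edges of total
length less than $\varepsilon$. If no prism is involved, the image is a loop of
length less than $\varepsilon$. Otherwise the prisms involved correspond to a
forest in $H$, and the image stays within distance $\varepsilon$ of their
union. In both cases the image is contractible, and hence so is the cycle.
\end{proof}

Every centrally symmetric cubical polytope has an antipodal quotient, which is
a decomposition of projective space into cubes. Zonotopes lead to the bounded
case studied in~\cite{HNO}, while our shortcuts take no account of convexity.

\begin{open}
For fixed $d\ge3$, can the antipodal quotient of the boundary of a centrally
symmetric cubical $(d+1)$-polytope have arbitrarily large chromatic number?
\end{open}

\section{Conclusions}

Three types of cubical flip suffice to add an edge along any odd column whose
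ends are not cofacial, and no such flip raises the chromatic number by more
than one. From these two facts we have shown that Youngs' bound of four fails
for cubical meshes in every dimension above two. The only restrictions on their
chromatic numbers are the two that come from first cohomology.

\end{document}
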